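\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\overline{\mathcal{M}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\hW}{\widehat{W}}
\newcommand{\nar}{\mathrm{nar}}
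\newcommand{\br}{\mathrm{br}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Quantization of Open FJRW Mirror Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gross, Kelly and Tessler showed that the oscillatory integrals of the open FJRW disk potential of $(x^r+y^s,\mu_r\times\mu_s)$ generate the closed descendent invariants of genus zero. We show that replacing the exponential by the Moyal star exponential produces the descendent invariants with a $\lambda_g$ insertion in every genus. If $x^r+y^s$ is not a simple singularity, the theorem holds for every admissible symmetry group. The mirror is then a noncommutative deformation of a Kleinian singularity, whose parameters are flat coordinates on the broad sector. Wall-crossing becomes conjugation. We also prove that $\lambda_g$ cannot be removed from a formula of this kind.
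\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fan, Jarvis and Ruan \cite{FJR} attach a cohomological field theory (CohFT) to a quasi-homogeneous polynomial and an admissible group $G$ of its diagonal symmetries. For $(x^r,\mu_r)$ this is Witten's $r$-spin theory. Berglund--H\"ubsch duality predicts the mirror pair
\[
(x^r+y^s,\,G)\longleftrightarrow(x^r+y^s,\,\Gamma),
\]
where $\Gamma\subset SL_2(\C)$ is cyclic, of order equal to the index of $G$ in $\mu_r\times\mu_s$.

For $G=\mu_r\times\mu_s$, Gross, Kelly and Tessler \cite{GKT} built the right-hand side out of the left. They assemble counts of spin disks into a deformation $W^\nu$ of $x^r+y^s$, and prove that the integrals $\int e^{W^\nu/\hbar}dx\wedge dy$ generate the closed genus zero invariants with descendents. The disk counts $\nu$ depend on boundary conditions, and different choices are related by automorphisms preserving $dx\wedge dy$. So the plane on which $W^\nu$ lives is naturally symplectic. In this paper we quantize it. The results are as follows.
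\begin{itemize}
\item The mirror theorem of \cite{GKT} is the classical limit of an identity in all genera. Regarded as an operator, the disk potential has a heat trace which generates the FJRW invariants with a $\lambda_g$ insertion (Theorem \ref{thm:main}).
\item The identity extends to non-maximal groups $G$, with any number of broad insertions.
\item Two quantized potentials have the same heat trace exactly when they are conjugate, and every wall-crossing lifts to a conjugation (Theorem \ref{thm:wc}).
\item Without $\lambda_g$, no identity of this shape exists, already in genus one (Theorem \ref{thm:nogo}).
\end{itemize}

\subsection{The $A$-model invariants}
Fix $r,s\ge2$ and put $W_0=x^r+y^s$. The admissible groups are
\[
G=\{(e^{2\pi ik/r},e^{2\pi il/s})\mid k\equiv l \bmod n\},\qquad n\mid\gcd(r,s),
\]
and $n=1$ is the case of \cite{GKT}. We assume throughout that
\begin{equation}\label{eq:hyp}
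n=1\qquad\text{or}\qquad \tfrac1r+\tfrac1s\le\tfrac12 .
\end{equation}
The state space is $V=V^{\nar}\oplus V^{\br}$, with pairing $\eta$. The narrow part has a basis $e_{a,b}$ indexed by the twists $0\le a\le r-2$, $0\le b\le s-2$ with $a\equiv b\bmod n$, and the unit is $\one=e_{0,0}$. The broad part has dimension $n-1$. It has a distinguished spanning set $\theta_1,\dots,\theta_n$ with sum zero, constructed in Lemma \ref{lem:broad}. For $n=1$ we put $\theta_1=0$. We write $\Omega$ for the FJRW CohFT of $(W_0,G)$, and
\[
\langle v_1\psi^{d_1},\dots,v_k\psi^{d_k}\rangle_g=\int_{\M_{g,k}}\lambda_g\,\Omega_{g,k}(v_1,\dots,v_k)\,\psi_1^{d_1}\cdots\psi_k^{d_k},
\]
where $\lambda_g$ is the top Chern class of the Hodge bundle. Unstable correlators are zero.

We work over an arbitrary local Artinian $\C$-algebra $(B,\m)$ with residue field $\C$. Fix $\eps,c_1,\dots,c_n\in\m$ with $\sum_j c_j=0$. For $\bt\in V\otimes\m[\hbar]$, set
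\begin{equation}\label{eq:J}
J(\bt)=\one+\frac{\bt(\hbar)}{\hbar}+\sum_{g,l,d\ge0}\sum_\alpha\frac{(-1)^l(nrs\,\eps^2)^g}{l!}\,(-\hbar)^{-d-2}\,
\big\langle e_\alpha\psi^d,\bt(\psi)^{\otimes l}\big\rangle_g\,e^\alpha ,
\end{equation}
where $\{e_\alpha\}$ and $\{e^\alpha\}$ are dual bases of $V$.

\subsection{The $B$-model}
Give $\cA=B[x^{\pm1},y]$ the Moyal product $\star$, normalized by $x\star y-y\star x=\eps$. Put $C=xy$. For a polynomial $\varphi(z)$, the expression $\varphi(C)$ is always formed with $\star$. Let $\Pi(z)=\prod_j(z-c_j)$, and let $\cD\subset\cA$ be the subalgebra generated by
\[
X=x^n,\qquad C,\qquad Y=\Pi(C-\tfrac{n\eps}2)\star x^{-n}.
\]
For $n=1$ we have $Y=y$, and $\cD$ is the Weyl algebra $B[x,y]$. In general $\cD$ is a flat deformation of $\C[x,y]^\Gamma$, where $\Gamma=\mu_n$ acts by $(\zeta x,\zeta^{-1}y)$. A \emph{potential} is an element $\hW\in\cD$ which reduces to $W_0$ modulo $\m$. Its star exponential
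\[
\exp_\star(\hW/\hbar)=\sum_{m\ge0}\frac{\hW^{\star m}}{m!\,\hbar^m}
\]
lies in $\cA[\hbar^{-1}]\,e^{W_0/\hbar}$.

Integration over the good basis of cycles $\Xi_{a,b}$ of \cite{GKT} is given by
\begin{equation}\label{eq:periods}
\int_{\Xi_{a,b}}x^{a+pr}y^{b+qs}e^{W_0/\hbar}dx\wedge dy=(-\hbar)^{p+q}\Big(\frac{a+1}r\Big)_p\Big(\frac{b+1}s\Big)_q ,
\end{equation}
all other monomials having integral zero. Here $(\cdot)_p$ is the Pochhammer symbol, and we use the same formula for $p<0$. For the broad sector, expand an element of $\cA$ as $f=\sum_kf_k(C)\star x^k$, and put
\[
(\nabla_\delta\varphi)(z)=\frac{\varphi(z+\delta/2)-\varphi(z-\delta/2)}{\delta}.
\]
For $f=\exp_\star(\hW/\hbar)$ we define
\begin{equation}\label{eq:Tr}
\Tr f=\sum_{a\equiv b \bmod n}\Big(\int_{\Xi_{a,b}}f\,dx\wedge dy\Big)e_{a,b}+\frac1\hbar\sum_{j=1}^n(\nabla_{n\eps}^{-1}f_0)(c_j)\,\theta_j\ \in V\otimes B[\hbar^{\pm1}].
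\end{equation}
The additive constant in $\nabla_{n\eps}^{-1}f_0$ does not matter, since $\sum_j\theta_j=0$.

\subsection{The mirror theorem}
Let $t_{a,b,d}\in\m$ be almost all zero, and zero unless $a\equiv b\bmod n$. Let $\nu$ be a symmetric system of open FJRW invariants in the sense of \cite{GKT}, bounded by a set with sufficiently many labels of each twist. We write $W^\nu\in B[x,y]^\Gamma$ for the disk potential $W^{\nu,\mathrm{sym}}$ of \cite{GKT} evaluated at these $t_{a,b,d}$.

\begin{thm}[Mirror symmetry in all genera]\label{thm:main}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item For a potential $\hW$, let $\bt(\hW)$ be the part of $\hbar\big(\Tr\exp_\star(\hW/\hbar)-\one\big)$ with non-negative powers of $\hbar$. Then
\[
\Tr\exp_\star(\hW/\hbar)=J\big(\bt(\hW)\big).
\]
\item For every $\nu$ there is a potential $\hW^\nu$, congruent to $W^\nu$ modulo $(\eps,c_1,\dots,c_n)$, such that
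\[
\Tr\exp_\star(\hW^\nu/\hbar)=J\Big(\sum_{a,b,d}t_{a,b,d}\,e_{a,b}\hbar^d+\sum_jc_j\theta_j\Big).
\]
\item If $n=1$, $\frac1r+\frac1s>\frac12$, and $t_{a,b,d}=0$ for $d>0$, one may take $\hW^\nu=W^\nu$.
\end{enumerate}
\end{thm}

For $n=1$ and $\bt=\sum t_{a,b,d}e_{a,b}\hbar^d$, part (2) reads
\begin{multline*}
\int_{\Xi_{a,b}}\exp_\star(\hW^\nu/\hbar)\,dx\wedge dy=\delta_{a,0}\delta_{b,0}+\sum_{d\ge0}t_{a,b,d}\hbar^{d-1}\\
+\sum_{g,l,d\ge0}\frac{(-1)^l(rs\,\eps^2)^g}{l!}(-\hbar)^{-d-2}\big\langle e_{r-2-a,s-2-b}\,\psi^d,\bt(\psi)^{\otimes l}\big\rangle_g .
\end{multline*}
At $\eps=0$ this is \cite[Theorem 0.3]{GKT}. For $n=1$, part (1) also applies to $W^\nu$ itself. Thus the disk counts, with no correction, compute the $\lambda_g$ invariants of all genera after a change of variables which is read off from the same integrals.

It is natural to ask for the same statement without $\lambda_g$. This fails in the simplest case, whatever local correction of the integrand is allowed.

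\begin{thm}\label{thm:nogo}
Let $r=s=2$ and $n=1$. Define $J'$ as in \eqref{eq:J}, but with $\lambda_g$ deleted and with $nrs\,\eps^2$ replaced by an indeterminate $\kappa$ with $\kappa^2=0$. There is no polynomial $Q$ in $\hbar^{\pm1}$ and the partial derivatives of $W$ of positive order such that
\[
\int_{\Xi_{0,0}}(1+\kappa Q)\,e^{W/\hbar}dx\wedge dy
\]
is a value of $J'$ for all $B$ and all $W\in W_0+\m[x,y]$.
\end{thm}

\subsection{Wall-crossing formulae}
Write $\{f,g\}=\eps^{-1}(f\star g-g\star f)$ and $\ad_H=\{H,\cdot\}$. The nilpotent Lie algebra $\m\cD$ exponentiates to a group, which acts on potentials by the automorphisms $e^{\ad_H}$.

\begin{thm}\label{thm:wc}
Two potentials have the same value of $\Tr\exp_\star(\,\cdot\,/\hbar)$ if and only if they lie in one orbit of this group. The element $H$ fixes $\hW$ if and only if it is a $\star$-polynomial in $\hW$ with coefficients in $\m$. If $\hW^\nu$ and $\hW^{\nu'}$ are as in Theorem \ref{thm:main}(2), the wall-crossing transformation of \cite{GKT} from $W^\nu$ to $W^{\nu'}$ lifts to some $e^{\ad_H}$ taking $\hW^\nu$ to $\hW^{\nu'}$.
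\end{thm}

\begin{rmk}
These results have three limitations. The corrections $\hW^\nu-W^\nu$ are found by an algebraic recursion, and we do not define them as counts of bordered surfaces. Broad insertions carry a descendent only at the first marked point. Finally, \eqref{eq:hyp} omits the non-maximal groups of the simple singularities $x^{2k}+y^2$ and $x^3+y^3$.
\end{rmk}

\subsection{Context and comparison to existing literature}
The closest earlier result is \cite{GKT}, which we use as an input. The subject is surveyed in \cite{GKTsurvey}. For maximal groups, He, Li, Shen and Webb \cite{HLSW} proved closed mirror symmetry in all genera, with the higher genus $B$-model defined by Givental's graph sum at a semisimple point. Here the $B$-model is a single trace, computed at the singularity itself. For non-maximal groups, mirror symmetry of Frobenius algebras was studied in \cite{FJJS}. Gu\'er\'e \cite{Guere} expressed the product of $\lambda_g$ with the virtual class of a chain polynomial through tautological classes.

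The principle that inserting $\lambda_g$ quantizes a mirror surface is due to Bousseau \cite{Bousseau}, in the log Calabi--Yau setting. The Moyal product also governs the $\lambda_g$ integrals of Buryak and Rossi \cite{BR}, which were applied to descendents of toric surfaces in \cite{KSU}. The algebras $\cD$ are those of Bavula \cite{Bavula} and Hodges \cite{Hodges}. The description of their traces by a difference equation is known, see \cite{EKRS}.

Our proof moves to a semisimple point, applies the Givental--Teleman classification \cite{Givental,Teleman}, and moves back, as in \cite{PPZ}. Identifying the $R$-matrix by stationary phase is Givental's idea. The main new steps are a local trace formula (Theorem \ref{thm:local}), which matches the quantum Birkhoff normal form \cite{CV} with the $\lambda_g$ formula of Faber and Pandharipande \cite{FP}, and a residue computation (Proposition \ref{prop:poles}), which relates the narrow periods to traces at the singular point of $\C^2/\Gamma$.

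\section{The closed $A$-model}\label{sec:A}

We write $\beta=1/\hbar$ and $\partial=d/dz$. Two gradings appear. The \emph{degree} is the quasi-homogeneous grading, with $\deg x=1/r$, $\deg y=1/s$ and $\deg\hbar=1$. The \emph{order} is used for local expansions: $x$ and $y$ have order $1$, $z$ and $\hbar$ have order $2$, and elements of $\m^i$ have order at least $3i$. We write $F^k$ for the elements of order at least $k$. Completions are taken with respect to this filtration.

\subsection{The FJRW classes}
We use only the following properties of $\Omega$, from \cite[\S2.2, Theorems 4.1.8 and 4.2.2]{FJR}. Put $\hat c=2-\frac2r-\frac2s$ and $|e_{a,b}|=\frac ar+\frac bs$, and put $|v|=\hat c/2$ for $v\in V^{\br}$.
\begin{enumerate}
\item[(A1)] $\Omega$ is a CohFT with unit, and $\Omega_{g,k}(v_1,\dots,v_k)$ has complex degree $\hat c(g-1)+\sum|v_i|$. The vector dual to $e_{a,b}$ is $e_{r-2-a,s-2-b}$.
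\item[(A2)] $\Omega$ and $\eta$ are invariant under $(\mu_r\times\mu_s)/G\cong\Z/n$. This group acts trivially on $V^{\nar}$. The space $V^{\br}$ is spanned by the forms $x^{kr/n-1}y^{(n-k)s/n-1}dx\wedge dy$ with $0<k<n$, so it contains each non-trivial character once.
\item[(A3)] A genus zero class vanishes unless the twists add up to $(-2,-2)$ modulo $(r,s)$, where a broad insertion has twist $(-1,-1)$. With narrow insertions, it is the normalized Euler class of the Witten bundle. In particular it does not depend on $G$, and it gives the closed invariants of \cite{GKT}.
\end{enumerate}

\subsection{Generating functions of $\lambda_g$ integrals}
In this subsection $\Omega$ is any CohFT with unit on a space $V$, and $\kappa\in\m$.

\begin{definition}
A series $\bt=\sum_dt_d\hbar^d\in V\otimes B[[\hbar]]$ is \emph{admissible} if $t_0,t_1\in V\otimes\m$. For such $\bt$ put
\[
\cJ^\Omega(\bt)=-\hbar\one+\bt(\hbar)+\sum_{g,l,\alpha}\frac{\kappa^g}{l!}\Big\langle\frac{e_\alpha}{-\hbar-\psi},\bt(\psi)^{\otimes l}\Big\rangle_g\,e^\alpha .
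\]
Let $\cL^\Omega_\kappa\subset V\otimes B((\hbar))$ be the set of these values. For the trivial CohFT we write $\cL^{\pt}_\kappa$.
\end{definition}

By nilpotence and the dimension of $\M_{g,l+1}$, the last sum is finite and vanishes modulo $\m$. For the FJRW CohFT and $\kappa=nrs\,\eps^2$ we have $-\hbar J(\bt)=\cJ^\Omega(-\bt)$.

The $\lambda_g$ formula \cite{FP} states that if $\sum d_i=2g-3+k$, then
\[
\int_{\M_{g,k}}\lambda_g\,\psi_1^{d_1}\cdots\psi_k^{d_k}=\binom{2g-3+k}{d_1,\dots,d_k}b_g,\qquad\text{where}\quad\sum_gb_gw^{2g}=\frac{w/2}{\sin(w/2)} .
\]
The same numbers invert the difference operator:
\begin{equation}\label{eq:nabla}
\nabla_\delta^{-1}=T_\delta\,\partial^{-1},\qquad T_\delta:=\frac{\delta\partial/2}{\sinh(\delta\partial/2)}=\sum_gb_g(-\delta^2)^g\partial^{2g}.
\end{equation}
For $\omega\in\C^*$, let $\cG_0(\omega)$ be the completion of $B[z,\hbar^{\pm1}]$, multiplied by $e^{\omega\beta z}$. On this space $\partial$ is bijective, so $\partial^{-1}$ and $\nabla_\delta^{-1}$ are unambiguous there.

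\begin{lemma}\label{lem:point}
Let $v\in z+F^3B[[z]]$ and $\delta\in\m$. Then $(\nabla_\delta^{-1}e^{-v/\hbar})(0)$, computed in $\cG_0(-1)$, lies in $\cL^{\pt}_{-\delta^2}$.
\end{lemma}

\begin{proof}
Write the inverse function of $v$ as $z=v-\vartheta(v)$, with $\vartheta(v)=\sum_dt_dv^d/d!$. Then $\bt=\sum t_d\hbar^d$ is admissible. Lagrange inversion gives
\[
e^{-v/\hbar}=\sum_{l\ge0}\frac1{l!}\,\partial^{l-1}\big(\vartheta(z)^l\,\partial e^{-z/\hbar}\big),
\]
where the $l$th term has order at least $l$. Hence
\[
(\nabla_\delta^{-1}e^{-v/\hbar})(0)=\sum_{g,l}\frac{(-\delta^2)^gb_g}{l!}\,\partial^{2g-2+l}\big(\vartheta(z)^l\,\partial e^{-z/\hbar}\big)\Big|_{z=0}.
\]
The terms $(g,l)=(0,0)$ and $(0,1)$ equal $-\hbar$ and $\bt(\hbar)$. For the others, note that $\partial e^{-z/\hbar}=\sum_d(-\hbar)^{-d-1}z^d/d!$ and that $\partial^{\sum d_i}\prod_i(z^{d_i}/d_i!)$ is a multinomial coefficient. By the $\lambda_g$ formula they are the correlator terms of $\cJ^{\pt}(\bt)$.
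\end{proof}

A series $R\in1+\hbar\operatorname{End}(V)[[\hbar]]$ with $R(\hbar)R^*(-\hbar)=1$ acts on CohFTs with unit, and this is a group action \cite[\S2]{PPZ}. The next lemma is the analogue of Givental's rule for genus zero cones.

\begin{lemma}\label{lem:R}
$\cL^{R.\Omega}_\kappa=R\,\cL^\Omega_\kappa$.
\end{lemma}

\begin{proof}
By definition, $R.\Omega$ is a sum over stable graphs. The vertices carry $\Omega$, the legs carry $R^{-1}(\psi)$, and the edges carry
\[
\sum_\alpha\frac{e^\alpha\otimes e_\alpha-R^{-1}(\psi')e^\alpha\otimes R^{-1}(\psi'')e_\alpha}{\psi'+\psi''}.
\]
Each vertex also has any number of extra legs carrying $\psi(\one-R^{-1}(\psi)\one)$. This insertion is divisible by $\psi^2$. So it makes no difference whether the other $\psi$ classes, and the stability of the vertex, are defined before or after the extra legs are added.

The class $\lambda_g$ kills graphs with a cycle, and on a tree it is the product of the corresponding classes at the vertices. Root each tree contributing to $\cJ^{R.\Omega}(\bt)$ at its first leg. Everything that can be attached to a vertex on the side away from the root sums to one admissible insertion $\bs$, the same for all vertices. Put $\langle\!\langle\,\cdot\,\rangle\!\rangle=\sum_{g,l}\frac{\kappa^g}{l!}\langle\,\cdot\,,\bs(\psi)^{\otimes l}\rangle^\Omega_g$. Then
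\begin{align*}
\cJ^{R.\Omega}(\bt)&=-\hbar\one+\bt-\sum_\alpha\Big\langle\!\!\Big\langle\frac{R^{-1}(\psi)e_\alpha}{\hbar+\psi}\Big\rangle\!\!\Big\rangle e^\alpha,\\
\bs&=\hbar\one+R^{-1}(\hbar)(\bt-\hbar\one)+\sum_\alpha\Big\langle\!\!\Big\langle\frac{e_\alpha}{\hbar+\psi}\Big\rangle\!\!\Big\rangle e^\alpha-\sum_\alpha\Big\langle\!\!\Big\langle\frac{R^{-1}(\psi)e_\alpha}{\hbar+\psi}\Big\rangle\!\!\Big\rangle R^{-1}(\hbar)e^\alpha .
\end{align*}
Together these say $\cJ^\Omega(\bs)=R^{-1}\cJ^{R.\Omega}(\bt)$. This proves one inclusion. The other follows by applying it to $R^{-1}$ and $R.\Omega$.
\end{proof}

\subsection{Semisimple points}
We return to the FJRW CohFT. Let $\tau=\sum\tau_{a,b}e_{a,b}$ be a complex combination of classes with $|e_{a,b}|<1$. The shifted CohFT is
\[
\Omega^\tau_{g,k}(v_1,\dots,v_k)=\sum_m\frac1{m!}\,(\mathrm{for}_m)_*\,\Omega_{g,k+m}(v_1,\dots,v_k,\tau,\dots,\tau),
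\]
where $\mathrm{for}_m$ forgets the last $m$ points. By (A1) it is polynomial in $\tau$, and it is homogeneous for the shifted Euler field \cite[\S1]{PPZ}. Let $\bullet$ be its product. Let $\xi$ be multiplication by $\sum(1-|e_{a,b}|)\tau_{a,b}e_{a,b}$, and put $\mu(v)=(|v|-\hat c/2)v$.

Suppose that $\bullet$ is semisimple. Teleman's theorem (\cite[Theorem 1 and \S8]{Teleman}, in the conventions of \cite{PPZ}) says that $\Omega^\tau=R.\Omega^{\mathrm{top}}$, where $\Omega^{\mathrm{top}}$ is the part of $\Omega^\tau$ in cohomological degree zero and
\begin{equation}\label{eq:Req}
[R,\xi]=\hbar^2\frac{dR}{d\hbar}+\hbar\,\mu R,\qquad R(0)=1.
\end{equation}
This equation has only one solution, even if $\xi$ has repeated eigenvalues. Indeed, it reads $[R_{m+1},\xi]=(m+\mu)R_m$. Decompose into blocks along the eigenspaces of $\xi$. The case $m=0$ shows that the diagonal blocks of $\mu$ vanish. So the $m$th equation determines the off-diagonal blocks of $R_{m+1}$, and the next equation determines its diagonal blocks.

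For a primitive idempotent $\pi$ we have $\Omega^{\mathrm{top}}_{g,k}(\pi,\dots,\pi)=\eta(\pi,\pi)^{1-g}$, and mixed values vanish. Lemma \ref{lem:R} therefore gives
\begin{equation}\label{eq:ss}
R^{-1}\cL_\kappa^{\Omega^\tau}=\Big\{\sum_\pi j_\pi\,\pi\ \Big|\ j_\pi\in\cL^{\pt}_{\kappa/\eta(\pi,\pi)}\Big\}.
\end{equation}

\section{The $B$-model}\label{sec:B}

\subsection{The star exponential}
The Moyal product is
\[
f\star g=\sum_{k\ge0}\frac{(\eps/2)^k}{k!}\,\mathsf P^k(f,g),\qquad \mathsf P^k(f,g)=\sum_{j}(-1)^j\binom kj\,\partial_x^{k-j}\partial_y^jf\cdot\partial_x^j\partial_y^{k-j}g .
\]
It is associative and invariant under translations and $SL_2(\C)$. Since $\eps$ is nilpotent, the sum is finite, so $\star$ is defined on Laurent polynomials, power series and their products with exponentials. Division by $\eps$ is always carried out with $\eps$ an indeterminate, before specializing. With this convention $\{\,,\}$ is a Lie bracket deforming the Poisson bracket, and $\ad_H$ is a derivation of $\star$. We have $F^i\star F^j\subset F^{i+j}$ and $\{F^i,F^j\}\subset F^{i+j-2}$. On the associated graded these are the ordinary product and the Poisson bracket.

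A \emph{divergence} is an expression $\partial_xk_1+\partial_yk_2$. The integrals \eqref{eq:periods} vanish on divergences. Since $\mathsf P^k(f,g)=\partial_y\mathsf P^{k-1}(\partial_xf,g)-\partial_x\mathsf P^{k-1}(\partial_yf,g)$, every bracket is a divergence:
\begin{equation}\label{eq:div}
\{f,g\}=\partial_xD_1(f,g)+\partial_yD_2(f,g).
\end{equation}
The bidifferential operators $D_1,D_2$ are homogeneous for the \emph{torus action} $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$. The torus-invariant part of $f\in\cA$ is $f_0(C)$.

\begin{lemma}\label{lem:exp}
If $W\in\cA$ reduces to $\overline W\in\C[x,y]$, then $\exp_\star(\beta W)=Pe^{\beta\overline W}$ with $P\in1+\m\cA[\beta]$. If $W$ depends polynomially on parameters, so does $P$.
\end{lemma}

\begin{proof}
The series $f=\exp_\star(\beta W)$ is the unique solution of $\partial_\beta f=W\star f$ with constant term $1$. For $P=fe^{-\beta\overline W}$ this becomes $\partial_\beta P=DP$, where $D$ is a differential operator in $x,y$ with coefficients in $\m\cA[\beta]$. Picard iteration terminates, as $\m$ is nilpotent.
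\end{proof}

\subsection{The algebra $\cD$ and its traces}
From the definition of $\star$,
\begin{equation}\label{eq:comm}
x^k\star\varphi(C)=\varphi(C+k\eps)\star x^k,\qquad y^k\star\varphi(C)=\varphi(C-k\eps)\star y^k,\qquad y\star x=C-\tfrac\eps2 .
\end{equation}
Hence $X\star Y=\Pi(C+\frac{n\eps}2)$ and $Y\star X=\Pi(C-\frac{n\eps}2)$. It follows that $\cD$ is spanned by the elements $C^{\star j}\star X^i$ with $i\ge0$ and $C^{\star j}\star Y^{\star i}$ with $i>0$. Each of these is a $\Gamma$-invariant monomial plus terms in $\m\cA$ of higher order, and every invariant monomial arises once. So they form a $B$-basis, and the associated graded of $\cD$ is $\operatorname{gr}B\otimes\C[x,y]^\Gamma$. The brackets of the generators lie in $\cD$, so $\cD$ is closed under $\{\,,\}$.

If $W\in F^1\cD$, then $W^{\star m}\in F^m$. So only finitely many terms of $\exp_\star(\beta W)$ contribute to the second sum in \eqref{eq:Tr}.

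\begin{lemma}\label{lem:trace}
For $H,f\in\cD$ we have $\{H,f\}_0=\nabla_{n\eps}g$, for a polynomial $g$ divisible by $\Pi$.
\end{lemma}

\begin{proof}
By torus equivariance and antisymmetry we may take $H=\varphi_1(C)\star X^i$ and $f=\varphi_2(C)\star Y^{\star i}$ with $i\ge1$. By \eqref{eq:comm}, $H\star f=\chi(C)$ and $f\star H=\chi(C-in\eps)$, where
\[
\chi(z)=\varphi_1(z)\,\varphi_2(z+in\eps)\prod_{m=1}^i\Pi\big(z+(m-\tfrac12)n\eps\big).
\]
Take
\begin{equation}\label{eq:g}
g(z)=n\sum_{m=1}^i\chi\big(z-(m-\tfrac12)n\eps\big).
\end{equation}
Each summand is divisible by $\Pi(z)$, and $\nabla_{n\eps}g$ telescopes to $\eps^{-1}(\chi(z)-\chi(z-in\eps))$.
\end{proof}

\subsection{Removing the poles}
For $n>1$, elements of $\cD$ may have poles along $x=0$. We show that these can be removed by a divergence, and compute a boundary term which will be needed at the origin. We write $\Res_x$ for the coefficient of $x^{-1}$, and similarly $\Res_z$.

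\begin{prop}\label{prop:poles}
Let $W\in F^1\cD$ reduce to $\overline W$, and let $f=\exp_\star(\beta W)$. Then
\[
f=f^{\reg}+\partial_xk_1+\partial_yk_2,\qquad f^{\reg}\in\big(1+\m[x,y,\beta]^\Gamma\big)e^{\beta\overline W},\quad k_1,k_2\in\cA[\beta]e^{\beta\overline W},
\]
and for any antiderivative $\Phi$ of $f_0$,
\begin{equation}\label{eq:bdry}
\Res_xk_2(x,0)=(T_\eps\Phi)(0)-\frac1n\sum_j(T_{n\eps}\Phi)(c_j).
\end{equation}
If $W$ depends polynomially on parameters, so does $f^{\reg}e^{-\beta\overline W}$.
\end{prop}

\begin{proof}
{\bf Step 1. A change of chart.} We work in $B[x^{\pm1},y^{\pm1}]$, where $C$ is $\star$-invertible. Since $\sum c_j=0$, there is a unique $K\in z^{-1}\m[z^{-1}]$ with
\begin{equation}\label{eq:K}
K''=\frac1n\sum_jT_{n\eps}\frac1{z-c_j}-T_\eps\frac1z .
\end{equation}
Then
\[
\frac{K(z)-K(z-n\eps)}\eps=\log\frac{\Pi(z-n\eps/2)}{\prod_{i=1}^n\big(z-(i-\frac12)\eps\big)},
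\]
because both sides vanish at infinity and, by \eqref{eq:nabla} and \eqref{eq:K}, have the same derivative. By \eqref{eq:comm} we have $y^n=\prod_{i=1}^n(C-(i-\frac12)\eps)\star x^{-n}$ and
\begin{equation}\label{eq:adK}
\{K(C),\varphi(C)\star y^k\}=\chi_k(C)\star y^k,\qquad\chi_k(z)=\frac{K(z)-K(z-k\eps)}\eps\,\varphi(z).
\end{equation}
So the automorphism $\sigma=e^{\ad_{K(C)}}$ fixes $C$ and sends $y^n$ to $Y$. Also $\sigma^{-1}X=\Pi(C+\frac{n\eps}2)\star y^{-n}$. Therefore $\sigma^{-1}\cD\subset B[x,y^{\pm1}]$.

{\bf Step 2. The residue is exact.} The series $\sigma^{-1}f$ has no pole along $x=0$, and
\[
f=\sigma^{-1}f+\{K(C),\tilde f\},\qquad\tilde f=\sum_{m\ge0}\frac{(\ad_{K(C)})^m}{(m+1)!}\,\sigma^{-1}f .
\]
All the sums are finite, so $\tilde f\in B[x^{\pm1},y^{\pm1},\beta]e^{\beta\overline W}$. Its torus-invariant part is $f_0(C)$. With $D_2$ as in \eqref{eq:div}, put
\[
h(y)=\Res_xD_2(K(C),\tilde f)\ \in\ \m[y^{\pm1},\beta]\,e^{\beta\overline W(0,y)}.
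\]
Then $h'=\Res_xf$. This has no pole at $y=0$, so neither has $h$.

{\bf Step 3. The value $h(0)$.} Fix a polynomial $\varphi$. As $D_2$ is a homogeneous differential operator,
\[
\Res_xD_2\big(K(C),\varphi(C)\star y^k\big)=\rho(k)\,y^k
\]
with $\rho$ a polynomial in $k$. Differentiating in $y$ and using \eqref{eq:adK} gives $k\rho(k)y^{k-1}=\Res_x(\chi_k(C)\star y^k)$. This star product differs from the ordinary product by an $x$-derivative. Moreover $\Res_x\chi_k(C)=y^{-1}\Res_z\chi_k$, since $C^{\star j}$ is a polynomial for $j\ge0$, and is $(xy)^j$ plus lower powers of $xy$ for $j<0$. So $k\rho(k)=\Res_z\chi_k$. Comparing the terms linear in $k$ gives $\rho(0)=\Res_z(K'\varphi)$.

Only the torus-invariant part of $\tilde f$ contributes to $h(0)$. Hence $h(0)=\Res_z(K'f_0)=-\Res_z(K''\Phi)$. By \eqref{eq:K}, and because $T_\delta$ is even in $\partial$, this is the right-hand side of \eqref{eq:bdry}.

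{\bf Step 4. Conclusion.} Put $k_2=x^{-1}h(y)\,e^{\beta(\overline W-\overline W(0,y))}$. Then \eqref{eq:bdry} holds and $\Res_x(f-\partial_yk_2)=0$. By subtracting multiples of $\partial_x(x^{-m}y^le^{\beta\overline W})$ with $m\ge1$, we reduce the pole of $f-\partial_yk_2$ to a simple one. Its residue is still zero, so no pole remains. Each step is $\Gamma$-equivariant and polynomial in any parameters, and all subtracted terms vanish modulo $\m$.
\end{proof}

\subsection{Local integrals}\label{subsec:local}
Fix $\omega\in\C^*$. Let $\cG$ be the completion of $\cA[\hbar^{\pm1}]$, multiplied by the ordinary exponential $e^{\omega\beta xy}$. The formal Gaussian integral is the continuous $B[\hbar^{\pm1}]$-linear map $\gamma\colon\cG\to B((\hbar))$ with
\[
\gamma\big((xy)^le^{\omega\beta xy}\big)=l!\,(-\hbar/\omega)^l,\qquad\gamma(x^ky^le^{\omega\beta xy})=0\quad(k\ne l).
\]
Checking on monomials, one finds for $f\in\cG$ that
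\begin{equation}\label{eq:gauss}
\gamma(\partial_xf)=0,\qquad\gamma(\partial_yf)=\omega\beta\Res_xf(x,0),\qquad\partial_\hbar\big(\hbar\gamma(f)\big)=\hbar\gamma(\partial_\hbar f).
\end{equation}
Let $\widehat\cD$ be the completion of $\cD$. The following theorem is proved in \S\ref{sec:local}.

\begin{thm}[Local trace formula]\label{thm:local}
Let $W\in\omega xy+F^3\widehat\cD$ and $f=\exp_\star(\beta W)$. Then $f\in\cG$ and $f_0\in\cG_0(\omega)$. Put $\ell_j(f)=\omega\beta\,(\nabla_{n\eps}^{-1}f_0)(c_j)$. Then:
\begin{enumerate}
\item $\gamma(f)=\omega\beta\,(\nabla_\eps^{-1}f_0)(0)$;
\item $-\hbar\,\ell_j(f)\in\cL^{\pt}_{-(n\eps\omega)^2}$ for $1\le j\le n$.
\end{enumerate}
\end{thm}

For $n=1$ we have $\widehat\cD=B[[x,y]]$ and $\ell_1(f)=\gamma(f)$. This case applies at any Morse point, as follows. Let $W$ be regular near $p\in\C^2$, and suppose that its reduction $\overline W$ has a nondegenerate critical point at $p$. A translation and an element of $SL_2(\C)$ bring the quadratic part of $\overline W$ at $p$ to $\omega xy$, where $\omega^2=-\Hess\overline W(p)$ and $\Hess$ is the Hessian determinant. In these coordinates put $\gamma_p(f)=\gamma(e^{-\beta\overline W(p)}f)$. By \eqref{eq:gauss}, $\gamma_p$ kills divergences of functions regular at $p$. By the theorem,
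\begin{equation}\label{eq:morse}
-\hbar\,\gamma_p\big(\exp_\star(\beta W)\big)\in\cL^{\pt}_{\eps^2\Hess\overline W(p)} .
\end{equation}

\section{Mirror symmetry and wall-crossing}\label{sec:mirror}

We recall what we need from the introduction of \cite{GKT}, in particular Theorems 0.3 and 0.7 there. Put $\deg t_{a,b,d}=1-d-\frac ar-\frac bs$. If there are $N$ labels of each twist, the following statements hold modulo monomials with more than $N$ factors $t_{a,b,d}$.
\begin{enumerate}
\item[(G1)] $W^\nu=W_0+\sum t_{a,b,0}x^ay^b+\cdots$, where the omitted terms are nonlinear in $t$ or involve some $d>0$.
\item[(G2)] $W^\nu$ is homogeneous of degree $1$. It contains $x^ky^l\prod_it_{a_i,b_i,d_i}$ only if $k\equiv\sum a_i\bmod r$ and $l\equiv\sum b_i\bmod s$.
\item[(G3)] $\sum_{a,b}e_{a,b}\int_{\Xi_{a,b}}e^{W^\nu/\hbar}dx\wedge dy$ is the genus zero part of $J(\sum t_{a,b,d}e_{a,b}\hbar^d)$ for the maximal group.
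\item[(G4)] Any two disk potentials are related by the exponential of a Hamiltonian vector field. The Hamiltonian lies in the ideal generated by the $t_{a,b,d}$. It is a sum of monomials $x^{k+1}y^{l+1}\prod_it_{a_i,b_i,d_i}$ of degree $\frac1r+\frac1s$, with $k,l\ge0$ satisfying the congruences in (G2).
\end{enumerate}

\subsection{A Morse deformation}
We set all descendent variables to zero and restrict to the following locus. If $n=1$, we keep $t_{1,0,0}=u_1$ and $t_{0,1,0}=u_2$, omitting $u_1$ if $r=2$ and $u_2$ if $s=2$. If $n>1$, then $r,s\ge3$ by \eqref{eq:hyp}, and we keep only $t_{1,1,0}=u$. In both cases we write $u$ for the coordinates, which have positive degree. We shift the $A$-model by
\[
\tau=-\sum t_{a,b,0}\,e_{a,b}.
\]
By (G2), a term of $W^\nu$ with $m$ primary factors $t_{a_i,b_i,0}$ requires $\lfloor\sum a_i/r\rfloor+\lfloor\sum b_i/s\rfloor\ge m-1$. On our locus this forces $m\le1$. So $W^\nu$ restricts to
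\[
W_u=W_0+u_1x+u_2y\quad(n=1),\qquad W_u=W_0+uxy\quad(n>1).
\]
Call $u$ \emph{generic} if its coordinates are nonzero complex numbers. Then all critical points of $W_u$ are nondegenerate. This is clear for $n=1$. For $n>1$ the origin has Hessian $-u^2$. The other critical points have $xy\ne0$, Hessian $(rs-r-s)u^2$ and critical value $(1-\frac1r-\frac1s)uxy\neq0$, and $\Gamma$ permutes them freely.

Let $V^{\max}\supset V^{\nar}$ be the state space of the maximal group, with $\zeta\in\Gamma$ acting on $e_{a,b}$ by $\zeta^{a-b}$. Let $\cH$ be the quotient of $\C[u,\hbar][x,y]$ by the images of the operators $\hbar\partial_x+\partial_xW_u$ and $\hbar\partial_y+\partial_yW_u$. If $P$ is zero in $\cH$, then $Pe^{W_u/\hbar}$ is a divergence.

\begin{lemma}\label{lem:frame}
There is a $\Gamma$-equivariant linear map $\phi\colon V^{\max}\to\C[u][x,y]$, with $\phi(\one)=1$ and $\phi(e_{a,b})|_{u=0}=x^ay^b$, such that:
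\begin{enumerate}
\item $\phi$ induces an isomorphism $V^{\max}[u,\hbar]\to\cH$;
\item $W_u\,\phi(v)=-\phi(\xi v)-\hbar\,\phi\big((\mu+1)v\big)$ in $\cH$;
\item for generic $u$, the map $\phi$ identifies $(V^{\max},\bullet)$ with the algebra of functions on the critical set of $W_u$, and the idempotent $\pi_p$ of a critical point $p$ satisfies $\eta(\pi_p,\pi_p)=rs/\Hess W_u(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in V^{\max}$, let $\partial_v$ be the corresponding derivative in the variables $t_{a,b,0}$. Take $N$ large, and let $\phi(v)$ be the restriction of $\partial_vW^\nu$ to our locus. By (G1) and (G2) it is a homogeneous polynomial of degree $|v|$, with the stated symmetry and normalization.

The module $\cH$ is non-negatively graded, and $\cH/(u,\hbar)$ is the Jacobian ring of $W_0$. So the $\phi(e_{a,b})$ generate $\cH$. The period map $P\mapsto\sum e_{a,b}\int_{\Xi_{a,b}}Pe^{W_u/\hbar}dx\wedge dy$, expanded in $u$, is defined on $\cH$ and sends $\phi(v)$ to $v+O(u)$. So these generators are free, proving (1).

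By topological recursion, the primary genus zero part of $J$ satisfies $\hbar\partial_v\partial_wJ=\partial_{v\bullet w}J$, with the product taken at $\tau=-t$. By (G3) we deduce
\begin{equation}\label{eq:qde}
\phi(v)\phi(w)+\hbar\,\partial_v\partial_wW^\nu=\phi(v\bullet w)\quad\text{in }\cH .
\end{equation}
This holds at first modulo $(u)^{N-1}$, and then exactly, since its degree is bounded independently of $N$. Multiply Euler's identity
\[
W^\nu=\tfrac1rx\partial_xW^\nu+\tfrac1sy\partial_yW^\nu+\sum(1-|e_{a,b}|)\,t_{a,b,0}\,\partial_{e_{a,b}}W^\nu
\]
by $\phi(v)$. Integrate the first two terms by parts and apply \eqref{eq:qde} to the sum. Since $\partial_vW^\nu$ is homogeneous, the result is $-\phi(\xi v)-\hbar(\frac1r+\frac1s+|v|)\phi(v)$. This is (2).

Modulo $\hbar$, equation \eqref{eq:qde} gives the algebra isomorphism in (3). The residue
\[
P\mapsto rs\sum_p\frac{P(p)}{\Hess W_u(p)}
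\]
is a $\C[u]$-linear map $\cH/\hbar\cH\to\C[u]$, because the critical scheme is a finite flat complete intersection over $\C[u]$. It lowers degree by $\hat c$. So it vanishes on $\phi(e_{a,b})$ unless $(a,b)=(r-2,s-2)$. In that case it is constant, and equals $1$ by evaluation at $u=0$. Hence it equals $\eta(\,\cdot\,,\one)$, proving (3).
\end{proof}

By (A2) and (A3), $V^{\nar}$ is a subalgebra of $(V,\bullet)$, and it is the $\Gamma$-invariant subalgebra of $V^{\max}$. Let $n>1$. The primitive idempotents of $V^{\nar}$ are then the idempotent $\pi_0$ of the origin and the sums $\pi_{[p]}=\sum_{p'\in\Gamma p}\pi_{p'}$ over the other orbits.

\begin{lemma}\label{lem:broad}
Let $n>1$. There are $\theta_1,\dots,\theta_n\in V^{\br}$, independent of $u$ and unique up to order, such that for generic $u$ the algebra $(V,\bullet)$ is semisimple with primitive idempotents $\pi_{[p]}$ and
\[
\pi_{0,j}=\frac1n\pi_0+\frac1u\theta_j,\qquad1\le j\le n .
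\]
The $\theta_j$ span $V^{\br}$ and have sum zero. Moreover $\eta(\pi_{0,j},\pi_{0,j})=-rs/(nu^2)$, and $\xi$ vanishes on $V^{\br}$.
\end{lemma}

\begin{proof}
A nonzero primary genus zero invariant with two broad insertions and $m\ge1$ insertions of $e_{1,1}$ requires $r\mid m$ by (A3), and $m(1-\frac1r-\frac1s)=1$ by (A1). The second condition gives $m\le2$, which contradicts the first. With (A2), this shows $\xi V^{\br}=0$. By Lemma \ref{lem:frame}(2), $\xi$ acts on $\pi_{[p]}\bullet V$ by $-W_u(p)\ne0$. So $\pi_{[p]}\bullet V^{\br}=0$, and $\pi_0\bullet V=\C\pi_0\oplus V^{\br}$.

Let $v_k$ span the $k$th character space of $V^{\br}$. Note that $|v_k|=\deg u$. If $k+l\not\equiv0\bmod n$, it follows from (A1) and (A2) that $v_k\bullet v_l$ is a constant multiple of $u\,v_{k+l}$. The product $v_k\bullet v_{-k}$ is a multiple of $\pi_0$. Since $\eta(\pi_0,\pi_0)=-rs/u^2$, pairing with $\one$ gives
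\[
v_k\bullet v_{-k}=-\frac{u^2}{rs}\,\eta(v_k,v_{-k})\,\pi_0\ne0 .
\]
Thus the basis $\pi_0,v_1/u,\dots,v_{n-1}/u$ has a multiplication table independent of $u$, and $v_1$ is invertible in $\pi_0\bullet V$. So this algebra is isomorphic to $\C[w]/(w^n-1)$, with $w$ a constant multiple of $v_1/u$. Its $n$ primitive idempotents are permuted cyclically by $\Z/n$ and add up to $\pi_0$. All the assertions follow.
\end{proof}

For generic $u$, define an operator $L$ on $V^{\max}[[\hbar]]$ by
\[
L(v)=\sum_p\gamma_p\big(\phi(v)e^{W_u/\hbar}\big)\,\pi_p .
\]
It commutes with $\Gamma$, so it preserves $V^{\nar}[[\hbar]]$. We extend its restriction to $V[[\hbar]]$ by the identity on $V^{\br}$.

\begin{lemma}\label{lem:L}
The $R$-matrix of $\Omega^\tau$ is $L^{-1}$.
\end{lemma}

\begin{proof}
We have $L(0)=1$ by Lemma \ref{lem:frame}(3). The last identity in \eqref{eq:gauss} gives
\[
\hbar\,\partial_\hbar\big(\hbar L(v)\big)=-\sum_p\gamma_p\big((W_u-W_u(p))\phi(v)e^{W_u/\hbar}\big)\pi_p .
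\]
By Lemma \ref{lem:frame}(2) and $\xi\pi_p=-W_u(p)\pi_p$, this says $\hbar^2\partial_\hbar L=[L,\xi]+\hbar L\mu$. The same equation holds on $V^{\br}$, where $\xi=\mu=0$. It is equation \eqref{eq:Req} for $R=L^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Put $\kappa=nrs\,\eps^2$. Given a potential $\hW$, let
\[
f=\exp_\star\big(\beta(\hW+W_u-W_0)\big).
\]
Apply Proposition \ref{prop:poles} to $f$. By Lemma \ref{lem:frame}(1), $f^{\reg}$ differs from $\phi(w_u)e^{W_u/\hbar}$ by a divergence without poles, for some $w_u\in V^{\nar}\otimes B[u,\hbar^{\pm1}]$. Set
\[
v_u=w_u+\beta\sum_j(\nabla_{n\eps}^{-1}f_0)(c_j)\,\theta_j .
\]
This is polynomial in $u$ and congruent to $\one$ modulo $\m$. At $u=0$ it equals $\Tr\exp_\star(\hW/\hbar)$, because the integrals \eqref{eq:periods} kill divergences.

Let $u$ be generic. We claim that $-\hbar Lv_u$ lies in the right-hand side of \eqref{eq:ss}. If $n=1$, then $Lv_u=\sum_p\gamma_p(f)\pi_p$ and $\kappa/\eta(\pi_p,\pi_p)=\eps^2\Hess W_u(p)$. So the claim is \eqref{eq:morse}.

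Now let $n>1$. At a critical point $p\ne0$ we have $x\ne0$, so $\gamma_p(f^{\reg})=\gamma_p(f)$. At the origin, $\hW+uxy\in uxy+F^3\cD$, so \S\ref{subsec:local} applies with $\omega=u$. By \eqref{eq:gauss}, Theorem \ref{thm:local}(1) and \eqref{eq:bdry},
\[
\gamma_0(f^{\reg})=\gamma(f)-u\beta\Res_xk_2(x,0)=\frac1n\sum_j\ell_j(f).
\]
The broad part of $v_u$ is $u^{-1}\sum_j\ell_j(f)\theta_j$. By Lemma \ref{lem:broad} we obtain
\[
Lv_u=\sum_{[p]\ne[0]}\gamma_p(f)\,\pi_{[p]}+\sum_j\ell_j(f)\,\pi_{0,j}.
\]
The genus parameters of these idempotents are
\[
\frac\kappa{\eta(\pi_{[p]},\pi_{[p]})}=\eps^2\Hess W_u(p),\qquad\frac\kappa{\eta(\pi_{0,j},\pi_{0,j})}=-(n\eps u)^2 .
\]
So the claim follows from \eqref{eq:morse} and Theorem \ref{thm:local}(2).

By \eqref{eq:ss} and Lemma \ref{lem:L}, we have $-\hbar v_u\in\cL^{\Omega^\tau}_\kappa$. That is,
\[
-\hbar v_u=\cJ^{\Omega^\tau}\big([\hbar\one-\hbar v_u]_+\big),
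\]
where $[\,\cdot\,]_+$ keeps the non-negative powers of $\hbar$. Both sides are polynomial in $u$, so the identity also holds at $u=0$. There it reads $\Tr\exp_\star(\hW/\hbar)=J(\bt(\hW))$.\qed

\subsection{The action of the wall-crossing group}

\begin{lemma}\label{lem:exact}
The sequence
\[
0\to\C[W_0]\to\C[x,y]^\Gamma\to\C[x,y]^\Gamma\to V^{\nar}[\hbar]\to0
\]
is exact. Here the middle map is the Poisson bracket with $W_0$, and the next is $P\mapsto\sum e_{a,b}\int_{\Xi_{a,b}}Pe^{W_0/\hbar}dx\wedge dy$.
\end{lemma}

\begin{proof}
It suffices to treat $n=1$ and then take invariants. The Poisson bracket of $x^{k+1}y^{l+1}$ with $W_0$ is
\[
(k+1)s\,x^ky^{l+s}-(l+1)r\,x^{k+r}y^l,\qquad k,l\ge-1,
\]
and it has zero periods. Modulo these elements, $x^ky^l$ vanishes if $k\equiv-1\bmod r$ or $l\equiv-1\bmod s$. Every other monomial is a multiple of some $x^{a+rd}y^b$ with $a\le r-2$ and $b\le s-2$, and this maps to a nonzero multiple of $\hbar^de_{a,b}$. This proves exactness at the last two terms.

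A nonzero homogeneous $H$ commuting with $W_0$ takes a constant nonzero value $\lambda$ on the smooth connected curve $W_0=1$. Evaluating at the points $(\zeta,0)$ with $\zeta^r=1$ shows that $H$ has an integer degree $m$. Then $H-\lambda W_0^m$ is homogeneous and vanishes on the curve, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2),(3) and Theorem \ref{thm:wc}]
For $H\in\m\cD$, the series $\exp_\star(\beta e^{\ad_H}\hW)=e^{\ad_H}\exp_\star(\beta\hW)$ differs from $\exp_\star(\beta\hW)$ by a bracket with $H$. By \eqref{eq:div} and Lemma \ref{lem:trace}, the trace is constant on orbits.

The broad part of $\bt(\hW)$ comes only from the term $1$ of the star exponential. Since $\nabla_{n\eps}z=1$, it equals $\sum_jc_j\theta_j$ for every potential.

Let $\fa\subset\m$ be an ideal and $\fa_k=\m^k\fa$. For $P,H\in\fa_k\cD$, modulo $\fa_{k+1}$ we have
\[
\bt(\hW+P)\equiv\bt(\hW)+\sum e_{a,b}\int_{\Xi_{a,b}}Pe^{W_0/\hbar}dx\wedge dy,\qquad e^{\ad_H}\hW\equiv\hW+\{H,W_0\}.
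\]
Tensor Lemma \ref{lem:exact} with $\fa_k/\fa_{k+1}$ and use induction on $k$. This gives two statements.
\begin{enumerate}
\item[(a)] Every element of $\bt(\hW)+V^{\nar}\otimes\fa[\hbar]$ equals $\bt(\hW')$ for some $\hW'\in\hW+\fa\cD$.
\item[(b)] If $\hW'\in\hW+\fa\cD$ and $\bt(\hW')=\bt(\hW)$, then $\hW'=e^{\ad_H}\hW$ for some $H\in\fa\cD$.
\end{enumerate}
In (b), the successive corrections are combined by the Baker--Campbell--Hausdorff formula.

Statement (b) with $\fa=\m$ proves the first assertion of Theorem \ref{thm:wc}. Since $\ad_H$ is nilpotent, $H$ fixes $\hW$ if and only if $\{H,\hW\}=0$. This holds for $\star$-polynomials in $\hW$. Conversely, if it holds for $H\in\m^k\cD$, Lemma \ref{lem:exact} lets us subtract a $\star$-polynomial in $\hW$ and land in $\m^{k+1}\cD$. Induction proves the second assertion.

Now take $\fa=(\eps,c_1,\dots,c_n)$, so that $\cD/\fa\cD=(B/\fa)[x,y]^\Gamma$. By (G3), any lift of $W^\nu$ to $\cD$ has the value of $\bt$ required in Theorem \ref{thm:main}(2) modulo $\fa$. So Theorem \ref{thm:main}(2) follows from (a) and Theorem \ref{thm:main}(1). The Hamiltonian in (G4) is $\Gamma$-invariant, so it lifts to some $H_1\in\m\cD$. Then $e^{\ad_{H_1}}\hW^\nu\equiv\hW^{\nu'}$ modulo $\fa$, and (b) proves the last assertion of Theorem \ref{thm:wc}.

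Finally we prove Theorem \ref{thm:main}(3). With $\deg\eps=\frac1r+\frac1s$, the Moyal product is homogeneous. The $\star$-powers of $W^\nu$ are even in $\eps$, since $\eps\mapsto-\eps$ reverses the product. So each coefficient of $\bt(W^\nu)$ is a polynomial of degree at most $1$ in $\eps^2$ and the $t_{a,b,0}$. If $\frac1r+\frac1s>\frac12$, all $t_{a,b,0}$ have positive degree and $\deg\eps^2>1$. Hence $\bt(W^\nu)$ does not involve $\eps$, and (G3) gives its value.
\end{proof}

\begin{ex}
Expanding the star exponential and integrating by parts gives, modulo divergences,
\[
\exp_\star(\beta W)\equiv\Big(1+\frac{\eps^2\beta^2}{24}\Hess W+O(\eps^4)\Big)e^{\beta W}.
\]
Take $\hW=X^{r/n}+Y^{\star s/n}=x^r+\sigma(y^s)$. By \eqref{eq:K}, up to terms of third order in $\eps$ and the $c_j$,
\[
\hW=W_0+s\Big(\frac{(n^2-1)\eps^2}{24}-\frac{\sum c_j^2}{2n}\Big)x^{-2}y^{s-2}.
\]
To the same order, the coefficient of $\hbar^{-2}e_{r-2,s-2}$ in the trace is
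\[
\frac{rs\,\eps^2}{24}(rs-r-s+n^2)-\frac{rs}{2n}\sum c_j^2 .
\]
This agrees with the $A$-model, where $\langle\one\rangle_1=\frac1{24}\dim V$, $\dim V=(rs-r-s)/n+n$ and $\eta(\theta_i,\theta_j)=-\frac{rs}n(\delta_{ij}-\frac1n)$.
\end{ex}

\subsection{The necessity of $\lambda_g$}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Suppose that $Q$ exists. Integration by parts removes a factor $\partial_xW$ or $\partial_yW$ and lowers the degree in $W$. So we may assume $Q=\sum_kQ_k\hbar^{-k}$, with each $Q_k$ a polynomial in derivatives of order at least two.

Consider deformations $W\in(x,y)^2$, and put $\mathbb E(P)=\int Pe^{W/\hbar}\big/\int e^{W/\hbar}$. By stationary phase, $\mathbb E(P)=P(0)+O(\hbar)$ for $P\in B[x,y]$, and
\[
-\hbar\int_{\Xi_{0,0}}e^{W/\hbar}dx\wedge dy=-(1-s_1)\hbar+s_2\hbar^2+\cdots,\qquad(1-s_1)^{-2}=\tfrac14\Hess W(0).
\]
So, modulo $\kappa$, the argument of $J'$ must be $-\bs$ with $\bs=s_1\hbar+s_2\hbar^2+\cdots$. As $\bs$ has no constant term, the genus zero correlators and their first variations vanish for dimension reasons. In genus one, $\int_{\M_{1,1}}\psi_1=\int_{\M_{1,2}}\psi_2^2=\frac1{24}$ and the dilaton equation give
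\[
-\hbar\int_{\Xi_{0,0}}Qe^{W/\hbar}dx\wedge dy=\frac1{24(1-s_1)\hbar^2}-\frac{s_2}{24(1-s_1)^2\hbar}+O(1).
\]
Dividing the two expansions, the terms with $s_2$ cancel:
\[
\mathbb E(Q)=-\frac{\Hess W(0)}{96\,\hbar^3}+O(\hbar^{-1}).
\]
The Taylor coefficients of $W-W_0$ of order at least two are independent formal parameters. Comparing leading terms, we find $Q_k=0$ for $k>3$ and $Q_3=-\frac1{96}\Hess W$. Comparing the next terms, $96\,Q_2(0)$ is the coefficient of $\hbar$ in $\mathbb E(\Hess W)$.

Make a change of coordinates in $SL_2(\C)$ so that $W_0=\omega_0xy$. Take $W=\omega xy+\alpha_1x^3+\alpha_2y^3$, with $\omega-\omega_0$, $\alpha_1$, $\alpha_2$ formal parameters. Then $\Hess W=36\alpha_1\alpha_2xy-\omega^2$ and $\mathbb E(xy)=-\hbar/\omega+O(\hbar^2)$. So $96\,Q_2(0)=-36\alpha_1\alpha_2/\omega$. This is not a polynomial in $\omega,\alpha_1,\alpha_2$, a contradiction.
\end{proof}

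\section{Proof of the local trace formula}\label{sec:local}

We now prove Theorem \ref{thm:local}. Write $\cG_0=\cG_0(\omega)$. An element of $\cG$ or $\cG_0$ which involves only non-negative powers of $\beta$ can be expanded as a power series in $\beta$, and is determined by this expansion. Identities between such elements may therefore be checked one coefficient at a time.

\medskip
{\bf Step 1. The star exponential lies in $\cG$.} On $\cG$, the operators $\partial_x$ and $\partial_y$ lower the order by at most one. Write $\exp_\star(\beta W)=Pe^{\omega\beta xy}$. As in Lemma \ref{lem:exp} we have $\partial_\beta P=DP$, and now $D$ raises the order by at least three. Integration in $\beta$ lowers it by two. So Picard iteration converges in $\cG$, and the result depends continuously on $W$.

\medskip
{\bf Step 2. The harmonic oscillator.} For an ordinary function $q$ of $xy$, the definition of $\star$ gives
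\[
C\star q=xy\,q-\tfrac{\eps^2}4\,(xy\,q''+q').
\]
Differentiating in $\vartheta$, one verifies Mehler's formula
\[
\exp_\star(\vartheta C)=\frac1{\cosh(\eps\vartheta/2)}\exp\Big(\frac2\eps\tanh\Big(\frac{\eps\vartheta}2\Big)xy\Big).
\]
Put $\vartheta=\omega\beta$. The formula shows that $\varphi\mapsto\varphi(C)$, which sends $z^ke^{\vartheta z}$ to $\partial_\vartheta^k\exp_\star(\vartheta C)$, is a filtered map from $\cG_0$ to the torus-invariant part of $\cG$. On the associated graded it is the substitution $z=xy$, so it is an isomorphism. Hence $f\mapsto f_0$ is a continuous map $\cG\to\cG_0$, and the functionals $\ell_j$ are defined and continuous on all of $\cG$.

By the definition of $\gamma$, we have $\vartheta^{-1}\gamma(e^{\vartheta'xy})=1/\vartheta'$ whenever $\vartheta'-\vartheta$ is nilpotent. So
\[
\vartheta^{-1}\gamma\big(\exp_\star(\vartheta C)\big)=\frac{\eps/2}{\sinh(\eps\vartheta/2)}=(\nabla_\eps^{-1}e^{\vartheta z})(0).
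\]
By the last identity in \eqref{eq:gauss}, $\vartheta^{-1}\gamma$ commutes with $\partial_\vartheta$. Differentiating $k$ times gives $\gamma(\varphi(C))=\vartheta\,(\nabla_\eps^{-1}\varphi)(0)$ for $\varphi=z^ke^{\vartheta z}$, and by continuity for all $\varphi\in\cG_0$. Since $\gamma(f)$ depends only on the torus-invariant part of $f$, this proves part (1).

\medskip
{\bf Step 3. Invariance of $\ell_j$.} Let $H\in F^3\cD$. Then $\ad_H$ raises the order, so $e^{\ad_H}$ converges on $\widehat\cD$ and on $\cG$. We have
\[
\exp_\star(\beta e^{\ad_H}W)=e^{\ad_H}\exp_\star(\beta W)=\exp_\star(\beta W)+\{H,\tilde f\},
\]
where $\tilde f\in\cG$ is a power series in $\beta$ with coefficients in $\widehat\cD$. Apply the proof of Lemma \ref{lem:trace} to each of the finitely many torus components $H'$ of $H$. The function $\chi$ in \eqref{eq:g} is now $(H'\star\tilde f)_0$ or $(\tilde f\star H')_0$, which lies in $\cG_0$. So $\{H,\tilde f\}_0=\nabla_{n\eps}g$ with $g\in\cG_0$, and each coefficient of $g$ is divisible by $\Pi$. Therefore
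\[
\ell_j\big(\{H,\tilde f\}\big)=\omega\beta\,g(c_j)=0 .
\]
Thus $\ell_j(\exp_\star(\beta W))$ is unchanged when $W$ is replaced by $e^{\ad_H}W$.

\medskip
{\bf Step 4. The Birkhoff normal form.} Suppose that $W\equiv\varphi(C)$ modulo $F^k$, where $k\ge3$ and $\varphi\in\omega z+F^3B[z]$. This holds for $k=3$ by assumption. Modulo $F^{k+1}$, the difference $W-\varphi(C)$ is a combination of $\Gamma$-invariant monomials $x^iy^l$. Those with $i=l$ can be absorbed in $\varphi$. For $H\in F^k\cD$ we have
\[
e^{\ad_H}W\equiv W+\{H,\omega xy\}\bmod F^{k+1},\qquad\{x^iy^l,\omega xy\}=\omega(i-l)\,x^iy^l .
\]
So the monomials with $i\ne l$ can be removed by a suitable $H$. Repeating this produces a sequence converging to $\varphi(C)$, for some $\varphi\in\omega z+F^3B[[z]]$. By Step 3 and continuity,
\[
-\hbar\,\ell_j(f)=-\omega\,\big(\nabla_{n\eps}^{-1}e^{\varphi/\hbar}\big)(c_j).
\]

\medskip
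{\bf Step 5. Comparison with the $\lambda_g$ formula.} Put $v(z)=-\varphi(c_j-z/\omega)$, which lies in $z+F^3B[[z]]$. This change of variable takes $\cG_0(\omega)$ to $\cG_0(-1)$, and it takes $\nabla_{n\eps}$ to $-\omega\nabla_{n\eps\omega}$. Hence
\[
-\hbar\,\ell_j(f)=\big(\nabla_{n\eps\omega}^{-1}e^{-v/\hbar}\big)(0).
\]
By Lemma \ref{lem:point} this lies in $\cL^{\pt}_{-(n\eps\omega)^2}$, which proves part (2).\qed

\begin{thebibliography}{HLSW22}

\bibitem[Bav93]{Bavula} V.~Bavula, \emph{Generalized Weyl algebras and their representations}, St.\ Petersburg Math.\ J.\ \textbf{4} (1993).

\bibitem[Bou20]{Bousseau} P.~Bousseau, \emph{Quantum mirrors of log Calabi--Yau surfaces and higher-genus curve counting}, Compos.\ Math.\ \textbf{156} (2020).

\bibitem[BR21]{BR} A.~Buryak and P.~Rossi, \emph{Quadratic double ramification integrals and the noncommutative KdV hierarchy}, Bull.\ Lond.\ Math.\ Soc.\ \textbf{53} (2021), arXiv:1909.11617.

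\bibitem[CV08]{CV} L.~Charles and S.~V\~u~Ng\d{o}c, \emph{Spectral asymptotics via the semiclassical Birkhoff normal form}, Duke Math.\ J.\ \textbf{143} (2008).

\bibitem[EKRS21]{EKRS} P.~Etingof, D.~Klyuev, E.~Rains, and D.~Stryker, \emph{Twisted traces and positive forms on quantized Kleinian singularities of type A}, SIGMA \textbf{17} (2021).

\bibitem[FJJS12]{FJJS} A.~Francis, T.~Jarvis, D.~Johnson, and R.~Suggs, \emph{Landau--Ginzburg mirror symmetry for orbifolded Frobenius algebras}, String-Math 2011, Proc.\ Sympos.\ Pure Math.\ \textbf{85}, 2012.

\bibitem[FJR13]{FJR} H.~Fan, T.~Jarvis, and Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann.\ of Math.\ \textbf{178} (2013).

\bibitem[FP03]{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture}, Ann.\ of Math.\ \textbf{157} (2003).

\bibitem[Giv01]{Givental} A.~Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc.\ Math.\ J.\ \textbf{1} (2001).

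\bibitem[GKT22]{GKT} M.~Gross, T.~L.~Kelly, and R.~J.~Tessler, \emph{Open FJRW theory and mirror symmetry}, arXiv:2203.02435.

\bibitem[GKT26]{GKTsurvey} M.~Gross, T.~L.~Kelly, and R.~J.~Tessler, \emph{Open enumerative geometries for Landau--Ginzburg models}, arXiv:2602.12707.

\bibitem[Gu\'e17]{Guere} J.~Gu\'er\'e, \emph{Hodge integrals in FJRW theory}, Michigan Math.\ J.\ \textbf{66} (2017), arXiv:1509.07047.

\bibitem[HLSW22]{HLSW} W.~He, S.~Li, Y.~Shen, and R.~Webb, \emph{Landau--Ginzburg mirror symmetry conjecture}, J.\ Eur.\ Math.\ Soc.\ \textbf{24} (2022), arXiv:1503.01757.

\bibitem[Hod93]{Hodges} T.~J.~Hodges, \emph{Noncommutative deformations of type-A Kleinian singularities}, J.\ Algebra \textbf{161} (1993).

\bibitem[KSU23]{KSU} P.~Kennedy-Hunt, Q.~Shafi, and A.~Urundolil Kumaran, \emph{Tropical refined curve counting with descendants}, arXiv:2307.09436.

\bibitem[PPZ15]{PPZ} R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Relations on $\M_{g,n}$ via $3$-spin structures}, J.\ Amer.\ Math.\ Soc.\ \textbf{28} (2015), arXiv:1303.1043.

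\bibitem[Tel12]{Teleman} C.~Teleman, \emph{The structure of 2D semi-simple field theories}, Invent.\ Math.\ \textbf{188} (2012), arXiv:0712.0160.

\end{thebibliography}

\end{document}
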